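\documentclass[pra,preprint,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\Bra}[1]{\ensuremath{\langle #1 |}}
\newcommand{\Ket}[1]{\ensuremath{| #1 \rangle}}
\newcommand{\EC}{\ensuremath{\mathcal{EC}}}
\newcommand{\Ai}{\ensuremath{\mathrm{Ai}}}

\title{Optimal Entanglement Generation from Finitely Many Unitary Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many singlets can be obtained from $n$ applications of a bipartite unitary $U$ with entangling capacity $\EC$. For every $U$ and every fixed error between $0$ and $1$, we show that the optimal net yield is $n\EC+O(n^{1/3})$. The $\sqrt n$ term that governs the processing of states is therefore absent. For the CNOT family of two-qubit gates, we show that the exponent $1/3$ is optimal in both directions, and we find its coefficient in the limit of large error. Finally, we show that every rate below $\EC$ can be achieved from a product state with no error at all.
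\end{abstract}

\maketitle

\section{Introduction}

Teleportation and many other protocols consume singlets, so it is important to know how many singlets a given resource can supply. For $n$ copies of a pure state, processed by local operations and classical communication (LOCC), the answer is known in detail. The asymptotic rate is the entropy of entanglement \cite{Concentrate}. Unless the Schmidt spectrum is flat, two qualifications apply. At a fixed error the yield has a second-order term proportional to $\sqrt n$ \cite{KH}, and if no error is tolerated the rate drops to the min-entropy \cite{MK,HKMMW}.

A non-local unitary operation is also a source of entanglement. It differs from a state in that the parties choose its input, and may reuse the entanglement that they have already made. Leifer, Henderson and Linden \cite{LHL}, and independently Bennett, Harrow, Leung and Smolin \cite{BHLS}, showed that its asymptotic rate equals the largest increase of entanglement in a single application.

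Much has since been learned about this quantity, including its value for the Ising Hamiltonian \cite{CLVV}, its behaviour under inversion \cite{LSW,HS}, bounds for controlled unitaries \cite{ChenYu} and bounds for weak interactions \cite{VMV,Stott}. Changes of R\'enyi entropies have been bounded using the operator Schmidt rank \cite{KM}. Less is known about how the asymptotic rate is approached. The protocol of \cite{BHLS} alternates the gate with concentration and dilution. It is approximate, and a cycle of $m$ applications wastes $O(\sqrt m)$ e-bits, so this analysis does not bring the loss below order $\sqrt n$. We know of no earlier determination of the true order of the correction, or of the zero-error rate.

This paper addresses both questions. Alice and Bob hold finite-dimensional systems on which $U$ acts, together with ancillas of any finite dimension. The entangling capacity is
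\begin{equation}
\label{cap}
\EC=\sup_x\,[E(Ux)-E(x)],
\end{equation}
where $x$ ranges over pure states and $E$ is the entropy of entanglement, measured in nats. Let $\Phi_M$ be a maximally entangled state of rank $M$. A protocol starts from $\Phi_L$, uses $U$ $n$ times with arbitrary LOCC in between, and outputs a state $\rho$ with $\Bra{\Phi_M}\rho\Ket{\Phi_M}\geq1-\epsilon$. We write $N_\epsilon(n)$ for the supremum of the net yield $\ln(M/L)$. Thus singlets may be borrowed, but they are charged for in full. Our constants involve
\begin{equation}
\Lambda=\inf\Big\{\sum_j\|P_j\|\,\|Q_j\| \,:\, U=\sum_jP_j\otimes Q_j\Big\}.
\end{equation}
We have $1\leq\Lambda\leq d^2$, where $d$ is the smaller of the two dimensions on which $U$ acts. For two qubits, the canonical form of \cite{KC} gives $\Lambda\leq2$. The results are as follows.

\begin{enumerate}
\item There is an absolute constant $C_0$ such that, for every $U$ and $0<\epsilon<1$,
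\begin{align}
N_\epsilon(n)&\geq n\EC-C_0(\Lambda^2n/\epsilon)^{1/3}&&\text{for all }n\geq1,\label{lower}\\
N_\epsilon(n)&\leq n\EC+7(\Lambda^2n)^{1/3}\Big(\ln\frac1{1-\epsilon}\Big)^{2/3}&&\text{for }n\geq\ln\frac1{1-\epsilon}.\label{upper}
\end{align}
If the supremum in eq.(\ref{cap}) is attained, the yield $n\EC-O(n^{1/3})$ can be reached without borrowing.

\item Let $U=e^{i\alpha\sigma_3\otimes\sigma_3}$ with $0<\alpha<\pi/4$. Up to local unitaries, this is the CNOT family of \cite{LHL} without its end points. There are $c,\epsilon_0>0$ such that, for all large $n$,
\begin{equation}
\label{deficit}
N_\epsilon(n)\leq n\EC-cn^{1/3}\qquad(\epsilon\leq\epsilon_0).
\end{equation}
The same bound holds for the mean gain in entropy of entanglement. In the opposite regime, with the constant $\kappa>0$ of eq.(\ref{kappaCNOT}),
\begin{equation}
\label{airy}
\frac{N_\epsilon(n)-n\EC}{(\kappa n)^{1/3}}\;\sim\;\Big(\frac34\ln\frac1{1-\epsilon}\Big)^{2/3}.
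\end{equation}
This means that the lower and upper limits of the left side as $n\to\infty$ are both asymptotic to the right side as $\epsilon\to1$.

\item For every $U$ and every $v_0<\EC$, a protocol starting from a product state produces $\Phi_M$ exactly and with certainty, with $\ln M\geq nv_0-O(1)$.
\end{enumerate}

In \S\ref{norms} we collect some facts about Schatten norms. \S\ref{single} concerns a single application of $U$. We show in \S\ref{optimal} that an optimal input has the same entropy variance as its output, and in \S\ref{renyi} that the R\'enyi capacities exceed $\EC$ only at second order. \S\ref{cnot1} gives finer estimates for the CNOT family. Collective processing is treated in \S\ref{coll}: the first result is proved in \S\ref{conv} and \S\ref{battery}, the second in \S\ref{cnot2} and the third in \S\ref{exact}.

\section{Schmidt decompositions and Schatten norms}
\label{norms}

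We identify a bipartite vector with its matrix of coefficients, and write $\|\cdot\|_p$ for the Schatten norm of this matrix. The operator $P\otimes Q$ acts as $X\mapsto PXQ^T$. Hence $\|Ux\|_p\leq\Lambda\|x\|_p$ for $1\leq p\leq\infty$, whatever the ancillas.

Let $x=\sum_i\sqrt{p_i}\Ket{u_iv_i}$ be the Schmidt decomposition of a state, with all $p_i>0$. Define
\begin{equation}
Z_\lambda(x)=\sum_ip_i^{1-\lambda},\qquad S_a(x)=\frac{\ln Z_{1-a}(x)}{1-a}=\frac{2a}{1-a}\ln\|x\|_{2a}.
\end{equation}
The R\'enyi entropy $S_a$ extends continuously to $a\in[0,\infty]$, with $S_1=E$. Replacing $E$ by $S_a$ in eq.(\ref{cap}) defines $\EC_a$.

Put $K_i=-\ln p_i$, and let $K=\sum_iK_i\Ket{u_i}\Bra{u_i}$ act on Alice's side. Its mean in the state $x$ is $E(x)$. We denote its second and third central moments by $V(x)$ and $\mu(x)$. For complex $z$, let
\begin{equation}
x_z=e^{-zK}x=\sum_ip_i^{1/2+z}\Ket{u_iv_i}.
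\end{equation}
If $|\mathrm{Re}\,z|\leq\frac12$ and $1/p=\frac12+\mathrm{Re}\,z$, then $\|x_z\|_p=1$. For any two states $x,y$, the following inner products are analytic in $z$ and satisfy
\begin{equation}
\label{strip}
|\langle y_{-\bar z}|x_z\rangle|\leq1,\qquad|\Bra{y_{-\bar z}}U\Ket{x_z}|\leq\Lambda^{2|\mathrm{Re}\,z|}\qquad(|\mathrm{Re}\,z|\leq\tfrac12).
\end{equation}
The first bound is H\"older's inequality. The second follows from H\"older's inequality on the lines $\mathrm{Re}\,z=0,\pm\frac12$, and in between from the three lines theorem. Differentiating such families is a standard device in interpolation theory \cite{RW}.

Now take $y=Ux=\sum_j\sqrt{q_j}\Ket{u_j'v_j'}$, with corresponding quantities $K_j'$ and $K'$. Define
\begin{equation}
\label{f}
f(z)=\Bra{y_{-\bar z}}U\Ket{x_z}=\sum_{i,j}w_{ij}e^{z(K_j'-K_i)},\qquad w_{ij}=\sqrt{p_iq_j}\Bra{u_j'v_j'}U\Ket{u_iv_i}.
\end{equation}
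Then $f(0)=1$ and $f'(0)=E(Ux)-E(x)$. In particular, eq.(\ref{strip}) gives $\EC\leq2\ln\Lambda$.

\section{Single Copy Properties}
\label{single}

\subsection{Optimal states}
\label{optimal}

Fix the ancilla dimensions, and let $x$ maximise $E(Ux)-E(x)$. Call the maximum $F$. Then $F\geq0$, and $F$ approaches $\EC$ as the ancillas grow.

The function $t^2\ln t^2$ is continuously differentiable on $\mathbb R$. It follows that $X\mapsto-\mathrm{Tr}\,XX^\dagger\ln XX^\dagger$ is differentiable, even where $X$ is singular, with gradient $2(Kx-x)$. The Lagrange condition for $x$ therefore says that $U^\dagger K'y-Kx$ is a multiple of $x$. Taking the inner product with $x$ shows that the multiple is $F$. In terms of $\tilde K=K-E(x)$ and $\tilde K'=K'-E(y)$, this reads
\begin{equation}
\label{stat}
U\tilde Kx=\tilde K'y.
\end{equation}
Taking norms gives $V(x)=V(Ux)$. Equality of this kind is known to suppress finite-size losses in conversions between states, where it is called resonance \cite{KCT}. For a gate, it is forced by optimality.

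Consider $g(z)=e^{-Fz}f(z)=\Bra ye^{z\tilde K'}Ue^{-z\tilde K}\Ket x$. Its linear term is zero. By eq.(\ref{stat}), its quadratic coefficient is $\frac12V(y)-V(y)+\frac12V(x)=0$, and its cubic coefficient is $\frac16\mu(y)-\frac12\mu(y)+\frac12\mu(x)-\frac16\mu(x)$. Thus
\begin{equation}
\label{cubic}
g(z)=1+\tfrac13\kappa z^3+O(z^4),\qquad\kappa=\mu(x)-\mu(Ux).
\end{equation}
By eq.(\ref{strip}), $|g|\leq\Lambda^2$ on the disc $|z|\leq\frac12$. The Schwarz lemma then gives $|g(z)-1|\leq2\Lambda^2|2z|^3$ on this disc. Since also $|g|\leq1$ on the imaginary axis, we obtain
\begin{equation}
\label{gbound}
|g(it)-1|\leq16\Lambda^2|t|^3\qquad(t\in\mathbb R).
\end{equation}
This bound does not depend on the size of the ancillas.

\subsection{Other entanglement measures}
\label{renyi}

We next compare $\EC_a$ with $\EC$. Let $\frac12<a<1$, $p=2a$ and $\theta=1/p-\frac12$, so that $0<\theta\leq1-a<\frac12$. Fix the ancillas, and let $R$ be the largest increase of $S_a$. The norm of $U$ with respect to $\|\cdot\|_p$ is then $e^{R\theta}$. We can write a maximising vector as $x_\theta$ for some state $x$, and its image as
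\begin{equation}
\label{plus}
Ux_\theta=e^{R\theta}y_\theta
\end{equation}
for some state $y$, which need not equal $Ux$. Eq.(\ref{strip}) gives $R\leq2\ln\Lambda$, and product inputs give $R\geq0$.

Let $p'$ be the conjugate index. The vector $e^{-R\theta}U^\dagger y_{-\theta}$ has $p'$-norm at most $1$, and its inner product with $x_\theta$ is $1$. The same is true of $x_{-\theta}$. The $p'$-norm is strictly convex, so the two vectors coincide. Because $U$ is unitary, this says
\begin{equation}
\label{minus}
Ux_{-\theta}=e^{-R\theta}y_{-\theta}.
\end{equation}

Let $f$ be the function (\ref{f}) belonging to $x$, and put
\begin{equation}
\tilde f(z)=\langle(Ux)_{-\bar z}|y_z\rangle,\qquad\delta(z)=e^{-Rz}f(z)-\tilde f(z).
\end{equation}
On $|z|\leq\frac12$ we have $|\tilde f|\leq1$ and $|\delta|\leq2\Lambda^2$. By eqs.(\ref{plus}) and (\ref{minus}), $\delta$ vanishes at both $\theta$ and $-\theta$. Dividing by a Blaschke product gives
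\begin{equation}
\delta(z)=\frac{4(z^2-\theta^2)}{1-16\theta^2z^2}\,\psi(z),
\end{equation}
where $\psi$ is analytic and $|\psi|\leq2\Lambda^2$ on the disc. Hence $|\delta(0)|\leq8\Lambda^2\theta^2$, and Cauchy's estimate gives $|\delta'(0)|\leq16\Lambda^2\theta^2$. Since $\tilde f(0)=1-\delta(0)$, the Schwarz--Pick lemma gives
\begin{equation}
|\tilde f'(0)|\leq2\big(1-|\tilde f(0)|^2\big)\leq32\Lambda^2\theta^2.
\end{equation}
But $\delta'(0)=E(Ux)-E(x)-R-\tilde f'(0)$, so $R\leq\EC+48\Lambda^2\theta^2$. Taking the supremum over ancillas,
\begin{equation}
\label{curv}
\EC_{1-\lambda}\leq\EC+48\Lambda^2\lambda^2\qquad(0<\lambda<\tfrac12).
\end{equation}
R\'enyi entropies of states have a term linear in $\lambda$. Its absence here is what removes the $\sqrt n$ term from the upper bound.

Orders above $1$ reduce to orders below $1$. For $a>1$, $\EC_a$ is $2a/(a-1)$ times the logarithm of the norm of $U^\dagger$ with respect to $\|\cdot\|_{2a}$, maximised over ancillas. That norm equals the norm of $U$ for the conjugate index. Therefore
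\begin{equation}
\label{dual}
\EC_a=\EC_b\qquad\text{if }\ 1<a\leq\infty\ \text{ and }\ 1/a+1/b=2.
\end{equation}

\subsection{The CNOT family}
\label{cnot1}

Let $U_\gamma=e^{i\gamma\sigma_3\otimes\sigma_3}$ and $U=U_\alpha$, with $0<\alpha<\pi/4$. Constants in this subsection may depend on $\alpha$, but not on the state.

We use the following theorem of Hein\"avaara \cite{Hein}. For Hermitian matrices $X,Y$ there is a positive measure $\nu$ on $\mathbb R^2$ such that, for all $p>0$ and all real $c_1,c_2$,
\begin{equation}
\|c_1X+c_2Y\|_p^p=p(p+1)\int|c_1t_1+c_2t_2|^p\,d\nu(t_1,t_2).
\end{equation}
The same holds for arbitrary matrices, by passing to Hermitian dilations and halving $\nu$.

Apply this to $x$ and $i(\sigma_3\otimes\sigma_3)x$, whose real span contains every $U_\gamma x$. Use coordinates $(t_1,t_2)=(\varrho\cos s,-\varrho\sin s)$. The states $U_\gamma x$ and $U_{\gamma+\pi/2}x$ differ by a local unitary, so we may average their two formulae. With $p=2-2\lambda$, this gives
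\begin{equation}
\label{scalar}
Z_\lambda(U_\gamma x)=\frac{p(p+1)}2\int\varrho^p\,\zeta_\lambda(s+\gamma)\,d\nu,\qquad\zeta_\lambda(s)=|\cos s|^p+|\sin s|^p.
\end{equation}
Here $\zeta_\lambda(s)$ is the value of $Z_\lambda$ on $\cos s\Ket{{+}{+}}+i\sin s\Ket{{-}{-}}$, where $\Ket\pm$ are the eigenstates of $\sigma_1$. On these states $U$ acts by $s\mapsto s+\alpha$. Their entropy $h(s)$ and their moments satisfy
\begin{equation}
h'=\sin2s\,\ln\cot^2s,\quad h''=2\cos2s\,\ln\cot^2s-4,\quad V=\tfrac14h'^2,\quad\mu=\tfrac12V(h''+4).
\end{equation}
For small $\lambda$, uniformly in $s$,
\begin{equation}
\label{taylor}
\ln\zeta_\lambda=\lambda h+\tfrac12\lambda^2V+\tfrac16\lambda^3\mu+O(\lambda^4).
\end{equation}
Letting $\lambda\to0$ in eq.(\ref{scalar}) shows that $\EC=\max_s\Delta(s)$, where $\Delta(s)=h(s+\alpha)-h(s)$. So the capacity is attained without ancillas, as the numerics of \cite{LHL} indicated. We need this only as a preliminary step.

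The function $\Delta$ has period $\pi/2$, and its maximum is positive. At a maximum, $h'(s+\alpha)=h'(s)$. This common value cannot be zero, because $0<\alpha<\pi/4$. If it were negative, both points would lie in $(\pi/4,\pi/2)$ and $\Delta$ would be negative. So both lie in $(0,\pi/4)$, where $h''$ is strictly decreasing. Hence the maximiser $s_*$ is unique modulo $\pi/2$, and $b=-\Delta''(s_*)>0$. For this optimal state, eq.(\ref{cubic}) gives
\begin{equation}
\label{kappaCNOT}
\kappa=\tfrac18h'(s_*)^2\,[h''(s_*)-h''(s_*+\alpha)]=\tfrac18h'(s_*)^2\,b>0.
\end{equation}

Define $R_\lambda(s)=e^{-\lambda\EC}\zeta_\lambda(s+\alpha)/\zeta_\lambda(s)$. We claim that for small $\lambda$ and every $s$ there is a real number $\xi$ such that, for both $j=1$ and $j=7$,
\begin{equation}
\label{parab}
R_{j\lambda}(s)\leq1+j\kappa\lambda^3\Big[\frac{j^2}{12}-\frac{(\xi-j)^2}4\Big]+C\lambda^4.
\end{equation}
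Write $s=s_*+u$ with $|u|\leq\pi/4$. By eq.(\ref{taylor}),
\begin{equation}
\frac{\ln R_{j\lambda}}{j\lambda}=\Delta(s)-\EC+\frac{j\lambda}2[V(s+\alpha)-V(s)]+\frac{j^2\lambda^2}6[\mu(s+\alpha)-\mu(s)]+O(\lambda^3).
\end{equation}
The right side is at most $-c'u^2+C\lambda|u|+C\lambda^2$ for some $c'>0$. It is therefore below $-9\kappa\lambda^2$ when $|u|\geq C'\lambda$, for a large enough constant $C'$. In that case the claim holds with $\xi=0$, since $j^2/6<9$. When $|u|<C'\lambda$, the right side equals
\begin{equation}
-\tfrac12bu^2-\tfrac14j\lambda\,b\,h'(s_*)\,u-\tfrac16\kappa j^2\lambda^2+O(\lambda^3),
\end{equation}
and substituting $u=-h'(s_*)\lambda\xi/4$ proves the claim.

There are two consequences. The first comes from $j=1$ and eq.(\ref{scalar}):
\begin{equation}
\label{sharpcurv}
\EC_{1-\lambda}\leq\EC+\kappa\lambda^2/12+C\lambda^3.
\end{equation}
The second expresses the fact that no input is optimal for $\lambda$ and $7\lambda$ at once. Let $\omega_j$ be the integrand in eq.(\ref{scalar}), including its prefactor, for $Z_{j\lambda}(x)$. The powers of $\varrho$ match, so $\sqrt{\omega_1\omega_7}=(1+O(\lambda))\,\omega_4$ uniformly. For every $\xi$,
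\begin{equation}
\frac{\omega_1(\xi-1)^2+\omega_7(\xi-7)^2}4\geq\frac{9\omega_1\omega_7}{\omega_1+\omega_7}\geq9\sqrt{\omega_1\omega_7}-\frac94(\omega_1+\omega_7).
\end{equation}
Multiply eq.(\ref{parab}) by $\omega_j/j$, add the two cases and integrate. For every state $x$, with arbitrary ancillas, we find
\begin{multline}
\label{three}
\sum_{j=1,7}\frac{e^{-j\lambda\EC}Z_{j\lambda}(Ux)-Z_{j\lambda}(x)}j\\
\leq\kappa\lambda^3\Big[\frac73Z_\lambda(x)+\frac{19}3Z_{7\lambda}(x)-9Z_{4\lambda}(x)\Big]+C\lambda^4[Z_\lambda(x)+Z_{7\lambda}(x)].
\end{multline}
What matters below is that $\frac73+\frac{19}3<9$.

\section{Collective Processing}
\label{coll}

\subsection{An upper bound}
\label{conv}

By recording every local outcome, and measuring any system that would be discarded, we may assume that each branch of a protocol is pure at all times. Angle brackets will denote an average over branches. For $0<\lambda\leq1$, $Z_\lambda$ is a concave, unitarily invariant function of the reduced state, so $\langle Z_\lambda\rangle$ cannot increase under LOCC \cite{Vidal}. It starts at $L^\lambda$, and each use of $U$ multiplies it by at most $e^{\lambda\EC_{1-\lambda}}$.

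The remaining step is the usual R\'enyi argument for a strong converse (compare \cite{HKMMW}). The fidelity $\mathcal F$ of a pure state with $\Phi_M$ is at most $M^{-1}(\sum_{i\leq M}\sqrt{p_i})^2$, with the $p_i$ in decreasing order. For $\lambda\leq\frac12$, H\"older's inequality gives $\mathcal F^{1-\lambda}\leq Z_\lambda M^{-\lambda}$. For $\lambda>\frac12$, the inequality $S_{1/2}\leq S_{1-\lambda}$ gives $\mathcal F^\lambda\leq Z_\lambda M^{-\lambda}$. In both cases $\mathcal F\leq Z_\lambda M^{-\lambda}$. At the end of the protocol, therefore,
\begin{equation}
\label{fid}
1-\epsilon\leq\langle Z_\lambda\rangle M^{-\lambda},
\end{equation}
and so
\begin{equation}
\label{renyiconv}
N_\epsilon(n)\leq n\EC_{1-\lambda}+\frac1\lambda\ln\frac1{1-\epsilon}.
\end{equation}
Insert eq.(\ref{curv}) and choose $\lambda^3=\ln\frac1{1-\epsilon}\big/(96\Lambda^2n)$. Since $\frac32\,96^{1/3}<7$, this proves eq.(\ref{upper}). Letting $\lambda\to0$ instead gives $N_0(n)\leq n\EC$.

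\subsection{A protocol without repeated concentration}
\label{battery}

To avoid concentrating and diluting between gates, we store the entanglement in a superposition of maximally entangled states of different ranks. Such a store was introduced as an entanglement battery in \cite{AMOP}. In each round the parties withdraw an optimal input from the battery, apply $U$ and deposit the output. We will see that the battery spreads very slowly, because of eq.(\ref{gbound}). In this subsection $C$ denotes an absolute constant.

Let $x$, $y=Ux$ and $F$ be as in \S\ref{optimal}. Fix $0<\eta\leq\frac12$, and let $\hat K_i$ and $\hat K_j'$ be $K_i$ and $K_j'$ rounded up to multiples of $\eta$. Put $D(k)=\lfloor e^k\rfloor$. Each party's half of the battery is a direct sum of sectors of dimension $D(k)$, where $k$ runs over a grid $k_1+\eta\mathbb Z$. Only finitely many sectors will be reached. Let $\Ket k$ be the maximally entangled state of the two sectors labelled $k$, and let $\Pi$ project onto the span of these states.

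The sum $\sum_iD(k-\hat K_i)$ is an integer not exceeding $e^k$. We can therefore choose disjoint blocks of basis vectors in sector $k$, with sizes $D(k-\hat K_i)$. Alice maps block $i$ onto $\Ket{u_i}$ tensored with sector $k-\hat K_i$. Bob does the same with $\Ket{v_i}$. These maps are partial isometries, so each is one outcome of a local measurement; on any other outcome the protocol is abandoned. Together they act as
\begin{equation}
\hat J_x:\ \Ket k\mapsto\sum_i\sqrt{\frac{D(k-\hat K_i)}{D(k)}}\;\Ket{u_iv_i}\otimes\Ket{k-\hat K_i}.
\end{equation}
This is the withdrawal. The deposit is the adjoint of the corresponding local maps for $y$.

A round can take the battery slightly outside the range of $\Pi$. To stop such errors from returning coherently, the parties begin each round by applying $G\otimes\bar G$. Here $G=\bigoplus_kG_k$, and the $G_k$ are fresh, independent Haar-random unitaries. The mean of $G\otimes\bar G$ is $\Pi$. Let $\chi$ be the unnormalised state after $n$ successful rounds, starting from $\sum_k\phi(k)\Ket k$. The mean of $\Pi\chi$ then has amplitudes $\hat T^n\phi$, where
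\begin{equation}
\hat T=\hat J_y^\dagger U\hat J_x
\end{equation}
is a contraction. Finally, both parties measure $k$. If they find the same value $k\geq k_2$, for a chosen threshold $k_2$, they convert $\Ket k$ into $\Phi_M$ with $M=D(k_2)$ \cite{Nielsen}. The fidelity is at least the mean of $\sum_{k\geq k_2}|\langle k|\chi\rangle|^2$. By convexity, this is at least $\sum_{k\geq k_2}|\hat T^n\phi(k)|^2$.

It is convenient to treat all grids together, so that $\hat T$ acts on $L^2(\mathbb R)$. Let $\phi$ be smooth, normalised and supported in $[\ell-W,\ell]$. Its restriction to a grid gives, after normalisation, a battery state of Schmidt rank at most $L=\lceil e^\ell(1+W/\eta)\rceil$. This state can be prepared from $\Phi_L$. Averaging over the offset $k_1$ shows that, for some grid,
\begin{equation}
\label{success}
\text{fidelity}\ \geq\int_{k_2}^\infty|\hat T^n\phi(k)|^2\,dk.
\end{equation}

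We now remove the rounding. Define the isometry $(J_x\phi)(k)=\sum_i\sqrt{p_i}\,\phi(k+K_i)\Ket{u_iv_i}$, and let $T=J_y^\dagger UJ_x$. Then
\begin{equation}
(T\phi)(k)=\sum_{i,j}w_{ij}\,\phi(k-K_j'+K_i).
\end{equation}
With the Fourier transform $\int\phi(k)e^{itk}dk$, the operator $T$ is multiplication by $f(it)=e^{iFt}g(it)$.

Suppose that $\phi$ is supported above $k_0=\max_iK_i+1+\ln(1/\eta)$. For $k\geq\ln(1/\eta)$ we have $D(k)/D(k+\hat K_i)=p_i(1+O(\eta))$, and likewise for $q_j$. Also, a translation by at most $\eta$ changes a function by at most $\eta$ times the norm of its derivative. Hence $\|(\hat J_x-J_x)\phi\|\leq C\eta(\|\phi\|+\|\phi'\|)$.

The vector-valued function $UJ_x\phi$ is supported above $\ln(1/\eta)$. Its norm is $\|\phi\|$ and the norm of its derivative is $\|\phi'\|$. The same two estimates, with the Cauchy--Schwarz inequality in $j$, bound $\|(\hat J_y-J_y)^\dagger UJ_x\phi\|$ in the same way. Thus
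\begin{equation}
\label{round}
\|(\hat T-T)\phi\|\leq C\eta(\|\phi\|+\|\phi'\|).
\end{equation}

Fix once and for all a smooth, normalised $\phi_0\geq0$ supported in $[-1,0]$. Take $W\geq1$ and
\begin{equation}
\label{phi}
\phi(k)=W^{-1/2}\phi_0\big((k-\ell)/W\big),
\end{equation}
with $\ell=k_0+W$. By eq.(\ref{gbound}), $T\phi$ is within $16\Lambda^2\|\phi'''\|=C\Lambda^2W^{-3}$ of $\phi(\cdot-F)$. This estimate and eq.(\ref{round}) apply to each of the translates $\phi(\cdot-mF)$, $m\geq0$. Since $\hat T$ is a contraction, the errors at most add:
\begin{equation}
\|\hat T^n\phi-\phi(\cdot-nF)\|\leq Cn(\Lambda^2W^{-3}+\eta).
\end{equation}
Choose $W=(4C\Lambda^2n/\epsilon)^{1/3}$ and $\eta=\epsilon/(4Cn)$, where we may assume $C\geq1$. The error is then at most $\epsilon/2$. With $k_2=\ell+nF-W$, eq.(\ref{success}) gives fidelity at least $1-\epsilon$, and
\begin{equation}
\ln(M/L)\geq nF-W-\ln(1+W/\eta)-2\ln2.
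\end{equation}
The logarithm is $O(W)$. Choosing the ancillas so that $F\geq\EC-1/n$ proves eq.(\ref{lower}).

Now suppose that $\EC>0$ is attained. Then $x$ can be kept fixed, so $\ln L=O(n^{1/3})$ at fixed $\epsilon$. Applied to halves of two local maximally entangled states, $U$ produces an entangled state. By Nielsen's theorem \cite{Nielsen}, $O(\ln L)$ copies of this state yield $\Phi_L$ exactly. Setting aside $O(n^{1/3})$ gates for this purpose removes the need to borrow.

\subsection{The CNOT family}
\label{cnot2}

We first prove eq.(\ref{deficit}). Let $\lambda=(\sigma/n)^{1/3}$, where $\sigma>0$ is a small constant. At a point of the protocol where $m$ gates have been used, put
\begin{equation}
Y_j=L^{-j\lambda}e^{-j\lambda m\EC}\langle Z_{j\lambda}\rangle,\qquad j=1,4,7.
\end{equation}
Initially $Y_j=1$. LOCC does not increase $Y_j$, and by eq.(\ref{sharpcurv}) a gate multiplies it by at most $e^{C\lambda^3}$. So $Y_j\leq e^{C\sigma}$ throughout. Choose $\sigma$ small enough that
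\begin{equation}
\tfrac{26}3e^{C\sigma}-9(1-\sigma)e^{-C\sigma}\leq-\tfrac14,
\end{equation}
and let $\delta=\min(\sigma,\kappa\sigma/6)$.

Suppose that all three $Y_j$ were at least $1-\delta$ at the end. Then $Y_4\geq(1-\sigma)e^{-C\sigma}$ at all earlier times. For large $n$, eq.(\ref{three}) shows that every gate lowers $Y_1+Y_7/7$ by at least $\kappa\lambda^3/5$. This would give $\frac87(1-\delta)\leq\frac87-\kappa\sigma/5$, which contradicts $\delta\leq\kappa\sigma/6$.

Hence some $Y_j$ ends below $1-\delta$. By eq.(\ref{fid}), $Y_j\geq(1-\epsilon)e^{j\lambda[\ln(M/L)-n\EC]}$. For $\epsilon\leq\delta/2$ it follows that
\begin{equation}
\ln(M/L)\leq n\EC-\frac{\delta}{14\lambda},
\end{equation}
which is eq.(\ref{deficit}). Jensen's inequality gives $\langle Z_{j\lambda}\rangle\geq e^{j\lambda\langle E\rangle}$, so the same bound holds for $\langle E\rangle-\ln L$.

We turn to eq.(\ref{airy}). Let $W=(\kappa n)^{1/3}$ and $\tau=(\frac34\ln\frac1{1-\epsilon})^{2/3}$. In eq.(\ref{renyiconv}), use eq.(\ref{sharpcurv}) with $\lambda=2\sqrt\tau/W$. This gives
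\begin{equation}
N_\epsilon(n)\leq n\EC+\tfrac13\tau W+\tfrac23\tau W+O(1)=n\EC+\tau W+O(1).
\end{equation}

For the lower bound, run the protocol of \S\ref{battery} with the optimal state of \S\ref{cnot1}, so that $F=\EC$. Use eq.(\ref{phi}) with this $W$, with $\eta=n^{-2}$ and with $\ell=k_0+W+n\max_iK_i$. Every $T^m\phi$ with $m\leq n$ is supported above $k_0$, and $\|(T^m\phi)'\|\leq\|\phi'\|$. Eq.(\ref{round}) therefore gives $\|\hat T^n\phi-T^n\phi\|\to0$.

By eq.(\ref{cubic}), $g(it/W)^n\to e^{-it^3/3}$ for each $t$, and these functions are bounded by $1$. The limit is the Fourier transform of the Airy function. Dominated convergence then gives, in $L^2$,
\begin{equation}
W^{1/2}\,(T^n\phi)(\ell+n\EC+Ws)\longrightarrow(\phi_0*\Ai)(s).
\end{equation}
The Airy function is positive and decreasing on $[0,\infty)$. Hence $(\phi_0*\Ai)(s)\geq\Ai(s+1)\int\phi_0$ for $s\geq0$. Taking $k_2=\ell+n\EC+rW$ with $r>0$, we obtain the net yield $n\EC+rW-O(\ln n)$. The lower limit of the fidelity is at least
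\begin{equation}
\Big(\int\phi_0\Big)^2\int_{r+1}^\infty\Ai(s)^2\,ds=\exp\big[-(\tfrac43+o(1))\,r^{3/2}\big]\qquad(r\to\infty).
\end{equation}
As $\epsilon\to1$ we may therefore take $r=(1-o(1))\tau$, which proves eq.(\ref{airy}).

\subsection{Exact generation}
\label{exact}

Let $U$ be arbitrary again, and let $0<v_0<v<\EC$. We construct a single state on which $U$ raises every R\'enyi entropy by at least $v$, and then use copies of it as a catalyst.

Comparing eqs.(\ref{lower}) and (\ref{renyiconv}) as $n\to\infty$ shows that $\EC_a\geq\EC$ for $0\leq a<1$. Eq.(\ref{dual}) extends this to all $a\in[0,\infty]$. So for each $a$ there is a state whose $S_a$ increases by more than $v$, and by continuity the same state works for nearby orders. By compactness, there are states $x^{(1)},\dots,x^{(m)}$ and points $0=a_0<a_1<\dots<a_m=\infty$, with $a_1,\dots,a_{m-1}$ rational, such that the increase for $x^{(i)}$ exceeds $v$ on a neighbourhood $O_i$ of $I_i=[a_{i-1},a_i]$.

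For finite $a$, define
\begin{equation}
g_i(a)=\frac{Z_{1-a}(Ux^{(i)})-e^{(1-a)v}Z_{1-a}(x^{(i)})}{1-a},
\end{equation}
extended by continuity to $a=1$. This is positive exactly when the increase of $S_a$ exceeds $v$. For some constant $C$, we have $|g_i(a)|\leq Ce^{Ca}$ everywhere and $g_i(a)\geq C^{-1}e^{-Ca}$ on $I_i$. On the unbounded interval $I_m$, the latter holds because the increase exceeds $v$ by a fixed margin.

Consider the affine functions
\begin{equation}
l_i(a)=\sum_{j=1}^{m-1}a_j+\sum_{j=1}^{i-1}(a-a_j).
\end{equation}
The function $l_i$ is the largest of them precisely on $I_i$. The ratio $(\max_il_i-l_j)/(1+a)$ extends continuously to $[0,\infty]$ and is positive outside $I_j$. It is therefore at least some $\gamma>0$ outside $O_j$, for every $j$.

Choose a large integer $R$ for which all the $D_i=2^{Rl_i(0)}$ are integers, and let
\begin{equation}
x\ \propto\ \sum_i2^{Rl_i(1)/2}\,\Ket i_A\Ket i_B\otimes x^{(i)}\otimes\Phi_{D_i},
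\end{equation}
where the labels $i$ and the states $\Phi_{D_i}$ are held in ancillas. The function $g_i$, evaluated with $x$ in place of $x^{(i)}$, is a positive multiple of $\sum_j2^{Rl_j(a)}g_j(a)$. For $a\in I_i$, this sum is at least
\begin{equation}
2^{Rl_i(a)}\big[C^{-1}e^{-Ca}-mCe^{Ca}\,2^{-R\gamma(1+a)}\big].
\end{equation}
For large $R$ this is positive for every finite $a$. Hence
\begin{equation}
S_a(Ux)\geq S_a(x)+v\qquad\text{for all }a\in[0,\infty].
\end{equation}

Choose integers $k\geq1$ and $D\geq2$ with $v_0\leq(\ln D)/k<v$. Every R\'enyi entropy of $(Ux)^{\otimes k}$ strictly exceeds that of $x^{\otimes k}\otimes\Phi_D$. A theorem of Jensen \cite{Jensen} states that if two finite distributions satisfy $S_a(P)>S_a(Q)$ for all $a\in[0,\infty]$, and $Q$ is not a point mass, then $P^{\otimes t}$ is majorised by $Q^{\otimes t}$ for all large $t$. By Nielsen's theorem \cite{Nielsen}, there is thus a fixed $t$ for which LOCC performs
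\begin{equation}
(Ux)^{\otimes kt}\longrightarrow x^{\otimes kt}\otimes\Phi_{D^t}
\end{equation}
exactly and with certainty.

The parties first prepare $x^{\otimes kt}$ exactly, using a fixed number of gates as at the end of \S\ref{battery}. They then repeat the cycle of applying $U^{\otimes kt}$ and converting. After $n$ gates they hold $\Phi_M$ with $\ln M\geq nv_0-O(1)$. Since $N_0(n)\leq n\EC$, the zero-error rate is $\EC$.

\section{Conclusions}

Collective processing cannot exceed the single-copy entangling capacity asymptotically \cite{LHL,BHLS}. We have shown that, at any fixed error, $n$ gates yield $n\EC$ to within $O(n^{1/3})$, with constants that do not depend on the ancillas. For the CNOT family, the shortfall at small error really is of order $n^{1/3}$, so it is more than a fixed cost of starting up. We have also shown that forbidding errors altogether does not lower the rate. In both respects gates are better sources of entanglement than states. A correction of order $n^{1/3}$ also arises for the exotic classical channels of \cite{PPV}, whose dispersion is zero. Those channels are exceptional, whereas the $\sqrt n$ term is absent for every bipartite unitary.

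Several questions remain. We have determined the coefficient of $n^{1/3}$ only for the CNOT family, and only as $\epsilon\to1$. We have not shown that exact protocols can keep the loss to $O(n^{1/3})$. Finally, when the supremum in eq.(\ref{cap}) is not attained, we have no bound on the number of singlets that must be borrowed to achieve eq.(\ref{lower}). It was conjectured in \cite{LHL} that one ancillary qubit on each side suffices for two-qubit gates. We have not settled this conjecture, but it would imply that no two-qubit gate requires borrowing.

\end{document}
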